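\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\calD{\mathcal D}
\def\calF{\mathcal F}
\def\calG{\mathcal G}
\def\calH{\mathcal H}
\def\calP{\mathcal P}
\def\wt{\mathrm{wt}}
\def\eps{\varepsilon}

\title[Hard-core model at arbitrary fugacity]{The hard-core model at arbitrary fugacity\\on $H$-free graphs without large bicliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem of approximating the hard-core partition function when each vertex has its own fugacity, written in binary. Fugacities may be exponentially large, so the problem includes counting maximum independent sets. Consider a graph class that is defined by finitely many excluded induced subgraphs and omits some complete bipartite graph. Degrees and clique sizes may be unbounded. If one of the excluded graphs is a disjoint union of paths and subdivided claws, then there is a fully polynomial randomised approximation scheme (FPRAS). In every other case there is none, unless $\mathrm{NP}=\mathrm{RP}$. Glauber dynamics on these classes takes time polynomial in the fugacity, whereas our algorithm takes time polynomial in its logarithm. The algorithm is a reduction to counting perfect matchings. It also yields an FPRAS for all fork-free graphs.
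\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$, and \emph{$\calH$-free} if it is $H$-free for every $H\in\calH$. The subdivided claw $S_{i,j,k}$ consists of three paths, of lengths $i$, $j$ and $k$, that share one endpoint. Thus $S_{1,1,1}$ is the claw and $S_{1,1,2}$ is the fork. We call a graph a \emph{claw forest} if each of its components is a path or a subdivided claw. In the hard-core model, every vertex of a graph has a positive fugacity, and an independent set is weighted by the product of the fugacities of its vertices. The sum of these weights is the partition function. We ask for which sets $\calH$ it can be approximated efficiently on $\calH$-free graphs, whatever the fugacities.

Most of what is known comes from Glauber dynamics. At any fixed fugacity $\lambda$, Matthews~\cite{Matthews} proved polynomial mixing on claw-free graphs, and Chen and Gu~\cite{ChenGu} obtained the optimal bound $O(n\log n)$ when degrees are bounded. Jerrum~\cite{Jerrum} extended the optimal bound to bounded-degree graphs excluding any subdivided claw, and showed that excluding a connected graph other than a path or subdivided claw does not suffice. Jerrum and Patel~\cite{JerrumPatel} found corresponding zero-free regions. The degree bound can be relaxed. Dyer, Greenhill and M\"uller~\cite{DGM} proved polynomial mixing whenever the bipartite induced subgraphs have bounded pathwidth. By a theorem of Hickingbotham~\cite{Hickingbotham}, this covers graphs that exclude a claw forest and a biclique $K_{s,s}$.

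These mixing bounds are at best polynomial in $\lambda$. That is unavoidable, since Glauber dynamics needs $\Omega(\lambda)$ steps even on a single edge. So they do not reach the ground states: they cannot count maximum independent sets, or even find one. Already for line graphs, the regime of exponentially large fugacities contains the problem of counting perfect matchings. Jerrum, Sinclair and Vigoda~\cite{JSV} solved that problem for bipartite graphs, and Dyer, Jerrum, M\"uller and Vu\v{s}kovi\'c~\cite{DJMV} extended their result to the hard-core model on fork-free graphs without odd holes. An FPRAS for perfect matchings in general graphs was announced recently by OpenAI~\cite{OpenAI}, with a simplified proof by Liu and Meng~\cite{LiuMeng}.

We show that, once a biclique is excluded, this FPRAS is enough for every case that is not NP-hard.

\begin{theorem}\label{thm:composite}
Let $\calH$ be a finite set of graphs, and suppose that some biclique $K_{s,s}$ is not $\calH$-free. If $\calH$ contains a claw forest, then there is an FPRAS for the hard-core partition function of $\calH$-free graphs, with arbitrary vertex fugacities given in binary. Otherwise, for some fixed $\lambda$, there is no FPRAS unless $\mathrm{NP}=\mathrm{RP}$, even for $\calH$-free graphs of maximum degree~$3$ with all fugacities equal to $\lambda$.
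\end{theorem}

The substance is the positive half, which is Theorem~\ref{thm:main} in Section~\ref{sec:algorithm}. The negative half is a standard argument, given in Section~\ref{sec:hard}. A degree bound amounts to excluding finitely many graphs, one of them a star, so Theorem~\ref{thm:composite} covers all the classes in the dichotomy of~\cite{Jerrum}. It gives an FPRAS for the number of maximum independent sets, and an approximate sampler at any fugacity (Corollary~\ref{cor:ground}). In Section~\ref{sec:fork} we extend it to some classes that contain all bicliques, on which Glauber dynamics is exponentially slow even at $\lambda=1$. In particular, the condition on odd holes in~\cite{DJMV} can be dropped.

The closest result on the optimisation side is due to Chudnovsky and Rz\k{a}\.zewski~\cite{ChudnovskyRzazewski}. They find a maximum weight independent set in polynomial time when a subdivided claw and an induced biclique are excluded, extending earlier work on bounded-degree and sparse graphs~\cite{ACDR,ACPR}. Theorem~\ref{thm:main} is the counting counterpart of their theorem.

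We borrow several ideas from that literature. The extended strip decompositions of Chudnovsky and Seymour~\cite{ChudnovskySeymour} were first used to reduce independent sets to matchings in~\cite{CPPT}. Sets of small independence number in $K_{s,s}$-free graphs are central to~\cite{ChudnovskyRzazewski} and to work of Hajebi and Spirkl~\cite{HajebiSpirkl}. Gartland and Lokshtanov~\cite{GartlandLokshtanov} observed that many nearly disjoint separators force a long induced path, and our way of keeping boundaries small follows Dallard et al.~\cite{DFGKM}. We prove the structural lemmas of Sections~\ref{sec:biclique} and~\ref{sec:separators} in the form we need, but claim no priority for statements of this type.

Counting raises difficulties that optimisation does not. Each independent set must be counted exactly once, estimates cannot safely be subtracted, and errors must not multiply from one level of recursion to the next. We deal with all three by assigning each vertex of the host graph of a decomposition a default owner. The recursion then becomes an exact identity with nonnegative terms, each a product over disjoint subproblems. Relative errors simply add, and the sum itself is a weighted count of perfect matchings.

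We have not been able to remove the biclique hypothesis in general. Doing so would give a randomised polynomial-time algorithm for maximum independent set in $S_{t,t,t}$-free graphs, for which the published bounds are quasi-polynomial~\cite{GartlandEtAl}. Note also that the degree of our polynomial depends on $\calH$ and is large.

\section{Preliminaries}

Let $G=(V,E)$ be a graph on $n$ vertices, with a positive rational fugacity $\lambda_v$ at each vertex. For $I\subseteq V$ put $\wt(I)=\prod_{v\in I}\lambda_v$, and for $U\subseteq V$ put
\[
Z(U)=\sum_{I\subseteq U\text{ independent}}\wt(I).
\]
The \emph{partition function} is $Z(V)$, and the \emph{hard-core distribution} gives the independent set $I$ probability $\wt(I)/Z(V)$.

We identify a vertex set with the subgraph it induces, so we may speak of the components of $U$. We write $\alpha(U)$ for the size of a largest independent subset of $U$. The set of vertices outside $U$ with a neighbour in $U$ is $N(U)$, and $N[U]=U\cup N(U)$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. The function $\alpha$ is subadditive. If $\alpha(U)$ is bounded by a constant, then the independent subsets of $U$ can be listed in polynomial time.

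An estimate $\hat Z$ of $Z$ has \emph{error at most $\eps$} if $e^{-\eps}Z\le\hat Z\le e^{\eps}Z$. An \emph{FPRAS} produces such an estimate with probability at least $\frac34$, in time polynomial in $1/\eps$ and the length of the input. Taking medians makes the failure probability exponentially small at polynomial cost. Fugacities are always part of the input, and are written in binary.

\begin{theorem}[\cite{OpenAI}; see also {\cite[Thm 1.1]{LiuMeng}}]\label{thm:pm}
There is an FPRAS for the number of perfect matchings in a simple graph.
\end{theorem}

Standard gadgets put this in a more convenient form.

\begin{corollary}\label{cor:pm}
Given a simple graph with nonnegative rational edge weights, and a set of compulsory vertices, there is an FPRAS for the total weight of the matchings that cover all compulsory vertices.
\end{corollary}

\begin{proof}
Delete the edges of weight zero. Suppose there are vertices $p_1,\ldots,p_k$ that are not compulsory. Add new vertices $q_i,r_i$, triangles $p_iq_ir_i$ and edges $r_iq_{i+1}$. If the number of vertices is now odd, attach a pendant vertex to $r_k$. All new edges have weight~1. A matching that covers the compulsory vertices extends by new edges to a perfect matching in exactly one way. Indeed, working from left to right, $r_i$ must be matched to the right exactly when an odd number of vertices of its triangle are still uncovered, and the remaining zero or two must be matched to each other. Parity ensures that the last step succeeds.

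All perfect matchings have the same number of edges, so we may scale the weights to be integers. For an edge $uv$ of weight $w$, take an acyclic digraph on $O(\log 2w)$ nodes with source $u$, sink $v$ and exactly $w$ directed paths from $u$ to $v$. Split each internal node into an in-vertex and an out-vertex joined by an edge, and substitute the result for $uv$. The internal vertices can be covered in $w$ ways that use both $u$ and $v$, in one way that uses neither, and in no other way. Now apply Theorem~\ref{thm:pm}.
\end{proof}

An \emph{extended strip decomposition} of $G$, or \emph{decomposition} for short, consists of a simple \emph{host} graph $\Gamma$ and a partition of $V$ into possibly empty \emph{atoms}. There is an atom $\eta(x)$ for each vertex of $\Gamma$, an atom $\eta(e)$ for each edge, and an atom $\eta(xyz)$ for each triangle. For each end $x$ of an edge $e$ there is also an \emph{interface} $\eta(e,x)\subseteq\eta(e)$. We require that interfaces $\eta(e,x)$ and $\eta(e',x)$ with $e\ne e'$ are complete to each other. We also require that every edge of $G$ between different atoms joins
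\begin{itemize}
\item[(i)] $\eta(e,x)$ to $\eta(e',x)$, for distinct edges $e,e'$ at $x$; or
\item[(ii)] $\eta(e,x)$ to $\eta(x)$; or
\item[(iii)] $\eta(xy,x)\cap\eta(xy,y)$ to $\eta(xyz)$.
\end{itemize}
The \emph{particles} are the sets $\eta(x)$, the sets $\eta(xyz)$ and, for each edge $xy$, the set
\[
\eta(xy)\cup\eta(x)\cup\eta(y)\cup\bigcup_{z}\eta(xyz),
\]
where the union is over the triangles containing $xy$. (The literature has two further kinds of particle. They are subsets of the last kind, so they make no difference to the results below.) The decomposition is \emph{rigid} if all interfaces are nonempty, as is $\eta(x)$ for every isolated $x$.

Intersecting all these sets with $U$ gives a decomposition of $G[U]$. The partition of a graph into its components is a decomposition with an edgeless host.

We need two structural results. In both, $t$ is fixed and $G$ is an $S_{t,t,t}$-free graph with nonnegative vertex weights of total at most $\tau$. These weights are unrelated to the fugacities.

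\begin{theorem}[Bourneuf, Masa\v{r}\'ikov\'a, Nadara and Pilipczuk~\cite{BMNP}]\label{thm:bmnp}
One can find in polynomial time a set $S$ of at most $3t+11$ vertices, and a rigid decomposition of $G-N[S]$ whose particles have weight at most $\tau/2$.
\end{theorem}

\begin{theorem}[Gartland et al.\ {\cite[Lemma 1.8]{GartlandEtAl}}]\label{thm:addvertex}
There is a constant $c_t$ with the following property. Given a vertex $v$ and a rigid decomposition of $G-v$ whose particles have weight at most $\tau/2$, one can find in polynomial time either a rigid decomposition of $G$ whose particles have weight at most $\tau/2$, or a set $S'$ of at most $c_t$ vertices such that every component of $G-N[S']$ has weight at most $0.99\tau$.
\end{theorem}

We use them only through the following combination.

\begin{corollary}\label{cor:dominated}
For each $t$ there is a constant $c$, and a polynomial-time algorithm that takes an $S_{t,t,t}$-free graph $G$ with a set of at most $\tau$ terminal vertices, and returns one of the following:
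\begin{itemize}
\item a decomposition of $G$ in which each particle contains at most $\tau/2$ terminals;
\item a nonempty set $D$ of at most $c$ vertices such that each component of $G-N[D]$ contains at most $0.99\tau$ terminals.
\end{itemize}
\end{corollary}

\begin{proof}
Give terminals weight 1 and other vertices weight 0. Apply Theorem~\ref{thm:bmnp}, and then restore the vertices of $N[S]$ one at a time using Theorem~\ref{thm:addvertex}. If every step succeeds we have the first outcome. Otherwise some step returns a set $S'$ for an intermediate graph $G'$. Then $D=S\cup S'$ will do, since $G-N[D]$ is an induced subgraph of $G'-N[S']$.
\end{proof}

\section{$K_{s,s}$-free graphs (hitting sets and ports)}\label{sec:biclique}

In a bounded-degree graph, the neighbourhood of a few vertices is small enough to be handled by brute force. In a $K_{s,s}$-free graph we use sets of bounded independence number instead. The following lemma supplies them.

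\begin{lemma}\label{lem:hit}
For all $s$, $c$ and $m$ there is a constant $a(s,c,m)$, and a polynomial-time algorithm for the following task. Given a $K_{s,s}$-free graph $G$ and a family $\calF$ of nonempty vertex sets of size at most $c$, find either $m$ pairwise anticomplete members of $\calF$, or a set $X$ with $\alpha(X)\le a(s,c,m)$ that meets every member of $\calF$.
\end{lemma}

\begin{proof}
We can search exhaustively for $m$ pairwise anticomplete members, so suppose there are none. We may also suppose that $\calF$ is nonempty. For probability distributions $p$ and $q$ on $V$, let $\langle p,q\rangle$ be the probability that independent samples from $p$ and $q$ are equal or adjacent. This is a symmetric bilinear form. Write $u_F$ for the uniform distribution on a set $F$, and put $\gamma=(cm)^{-2}$.

Let $A$ and $B$ be independent sets of size $k$. The edges between them form a bipartite graph on $A\setminus B$ and $B\setminus A$. It has no $K_{s,s}$ subgraph, as any such subgraph would be induced in $G$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, it has $O(k^{2-1/s})$ edges. So we can fix $k=k(s,c,m)$ such that $\langle u_A,u_B\rangle\le\gamma$ for all independent $k$-sets $A$ and $B$. We shall find a suitable $X$ with $\alpha(X)<k$. If $\alpha(V)<k$, take $X=V$.

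Otherwise, let $\calP$ be the polytope of distributions $p$ such that $\langle p,u_A\rangle\le\gamma$ for every independent $k$-set $A$. It contains each $u_A$, so it is nonempty. We claim that
\begin{equation}\label{eq:game}
\max_{p\in\calP}\,\min_{F\in\calF}\,\langle p,u_F\rangle>\gamma .
\end{equation}
If not, the minimax theorem gives a distribution $\pi$ on $\calF$ such that $q=\sum_F\pi(F)u_F$ satisfies $\langle p,q\rangle\le\gamma$ for all $p\in\calP$. Taking $p=u_A$ for each $A$ shows that $q\in\calP$. We may therefore take $p=q$, and obtain $\langle q,q\rangle\le\gamma$. Hence two independent samples from $\pi$ fail to be anticomplete with probability at most $c^2\gamma$. Since $\binom m2c^2\gamma<1$, with positive probability $m$ independent samples are pairwise anticomplete. This contradiction proves~\eqref{eq:game}.

An optimal $p$ in \eqref{eq:game} can be found by solving a linear program of polynomial size. Let $X=\{v:p(N[v])>\gamma\}$. Since $\langle p,u_F\rangle$ is the average of $p(N[v])$ over $v\in F$, the set $X$ meets every $F\in\calF$. For the same reason, and because $p\in\calP$, it contains no independent $k$-set.
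\end{proof}

Excluding $K_{s,s}$ also constrains the interfaces of a decomposition. Say that a decomposition is \emph{marked} if each host vertex $x$ has a chosen incident edge $d(x)$, its \emph{default}, such that $\alpha(\eta(e,x))<s$ for every other edge $e$ at $x$. Put
\[
P_x=\bigcup_{e\ni x,\ e\ne d(x)}\eta(e,x)\qquad\text{and}\qquad P=\bigcup_xP_x,
\]
and call the vertices in $P$ \emph{ports}. The interfaces at $x$ are complete to each other, so $\alpha(P_x)<s$. A marking remains valid when the decomposition is restricted to an induced subgraph.

\begin{lemma}\label{lem:ports}
Any decomposition of a $K_{s,s}$-free graph $G$ can be marked in polynomial time, without creating a new nonempty particle. Each component $D$ of $G-P$ then lies within a particle, and satisfies $\alpha(N(D))\le3s$.
\end{lemma}

\begin{proof}
Join each isolated host vertex to a new host vertex, with all new atoms empty. At most one interface at $x$ contains an independent $s$-set, since two would give an induced $K_{s,s}$. If there is one, let its edge be $d(x)$. Otherwise choose $d(x)$ arbitrarily.

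For an edge $e$, let $B(e)$ be the union of $\eta(e)$, the atoms $\eta(x)$ with $d(x)=e$ and, if $e$ is the default at both its ends, the atoms of the triangles containing $e$. Two edges of a triangle share an end, so the sets $B(e)$ are disjoint. The graph $G-P$ has no edges of type~(i), and each of its edges of type (ii) or (iii) lies inside some $B(e)$. So $D$ lies inside some $B(e)$ or inside the atom of a triangle. In both cases it lies within a particle.

Let $p\in N(D)$. Then $p$ is a port, say $p\in\eta(e')$. Suppose first that $D\subseteq B(e)$, where $e=xy$. If $e'=e$, then $p\in P_x\cup P_y$. If $e'\ne e$, then whichever of (i)--(iii) joins $p$ to $D$, the vertex $p$ lies in the interface of $e'$ at a vertex whose default is $e$. Again $p\in P_x\cup P_y$. Finally, if $D\subseteq\eta(xyz)$, then $e'$ is an edge of that triangle, and $p\in P_x\cup P_y\cup P_z$.
\end{proof}

\section{$S_{t,t,t}$-free graphs (separators)}\label{sec:separators}

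In this section $s$ and $t$ are fixed, and $G$ is both $K_{s,s}$-free and $S_{t,t,t}$-free. The separator $N[D]$ in Corollary~\ref{cor:dominated} may contain large independent sets. Our first task is to replace it by one that does not.

\begin{lemma}\label{lem:separator}
There is a constant $a=a(s,t)$ with the following property. Given $G$ and a set $T\subseteq V$ of terminals, one can find in polynomial time a set $X$ with $\alpha(X)\le a$, and a decomposition of $G-X$ in which each particle contains at most $0.995|T|$ terminals.
\end{lemma}

\begin{proof}
Put $\tau=|T|$ and $m=200st$, and let $c$ be as in Corollary~\ref{cor:dominated}. We build a family $\calD$ of nonempty sets of size at most $c$, which is initially empty. In each round, apply Lemma~\ref{lem:hit} to $\calD$. If it returns a hitting set $X$, apply Corollary~\ref{cor:dominated} to $G-X$. If that returns a decomposition, we are done. If it returns a set $D$, add $D$ to $\calD$, record $X$ along with it, and start another round. The set $D$ is new, because it avoids $X$. So there are at most $(n+1)^c$ rounds.

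We may therefore assume that Lemma~\ref{lem:hit} eventually returns pairwise anticomplete sets $D_1,\ldots,D_m$. Each comes with a set $X_i$ such that $\alpha(X_i)\le a(s,c,m)$, and such that every component of $G-X_i-N[D_i]$ contains at most $0.99\tau$ terminals.

Let $Y_0$ be the set of vertices with neighbours in at least $s$ of the sets $D_i$. Such a vertex is complete to an independent $s$-subset of $\bigcup_iD_i$. The common neighbourhood of an independent $s$-set has independence number less than $s$. Hence $\alpha(Y_0)\le s(cm)^s$.

Define an \emph{$i$-leg} to be an induced path on $t$ vertices, disjoint from $D_i$, in which one end has a neighbour in $D_i$ and no other vertex does. Among any $2c+1$ pairwise anticomplete $i$-legs, three would have ends adjacent to the same vertex of $D_i$, and would form an induced $S_{t,t,t}$ with it. So Lemma~\ref{lem:hit} gives a set $Y_i$ that meets every $i$-leg, with $\alpha(Y_i)\le a(s,t,2c+1)$. Put
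\[
X=Y_0\cup\bigcup_{i=1}^m\,(D_i\cup X_i\cup Y_i).
\]
Then $\alpha(X)$ is bounded in terms of $s$ and $t$. We claim that each component of $G-X$ contains at most $0.995\tau$ terminals, so that the components form the required decomposition.

Suppose that some component $K$ contains more. Choose terminals $u,v\in K$ independently and uniformly at random. For each $i$, the probability that $u$ and $v$ lie in the same component of $K\setminus N[D_i]$ is less than $0.99/0.995<0.995$. So for some choice of $u$ and $v$ there are more than $0.005m=st$ indices $i$ for which every $u$--$v$ path in $K$ meets $N(D_i)$.

Take a shortest $u$--$v$ path in $K$. It avoids $Y_0$, so its first $t-1$ vertices meet $N(D_i)$ for fewer than $st$ indices $i$. Hence there is an $i$ for which the path meets $N(D_i)$, but not within its first $t-1$ vertices. Its first vertex in $N(D_i)$ and the $t-1$ preceding vertices form an $i$-leg. This leg avoids $Y_i$, which is a contradiction.
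\end{proof}

The constant $a$ does not depend on the number of terminals. This allows us to take the graph apart recursively while keeping all boundaries small. Put
\[
b=200(2a+6s+1).
\]

\begin{lemma}\label{lem:step}
Let $C\subseteq V$ be nonempty, with $\alpha(N(C))\le b$. One can find in polynomial time a nonempty set $X\subseteq C$ with $\alpha(X)\le b$, and a marked decomposition of $G[C\setminus X]$ with ports $P$, such that $\alpha(N(C'))\le b$ for every component $C'$ of $C\setminus(X\cup P)$.
\end{lemma}

\begin{proof}
Let $W=N(C)$, and find a maximum independent subset $T$ of $W$ by exhaustive search. Apply Lemma~\ref{lem:separator} to $G'=G[C\cup W]$ with terminals $T$. This gives a set $X_0$ and a decomposition of $G'-X_0$. Mark it using Lemma~\ref{lem:ports}, and let $P_0$ be its set of ports. Choose any $v\in C$, put $X=(X_0\cap C)\cup\{v\}$, and restrict the decomposition to $C\setminus X$.

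A component $C'$ of $C\setminus(X\cup P)$ lies in a component $D$ of $G'-X_0-P_0$. Let $B$ be the neighbourhood of $D$ in $G'$. By Lemma~\ref{lem:ports},
\[
\alpha(B)\le a+3s\qquad\text{and}\qquad|T\cap D|\le0.995b.
\]
If $A\subseteq D\cap W$ is independent, then so is $A\cup(T\setminus(D\cup B))$. Since $T$ is a maximum independent subset of $W$,
\[
|A|\le|T\cap(D\cup B)|\le0.995b+a+3s .
\]
Finally, $N(C')\subseteq B\cup(D\cap W)\cup\{v\}$. Hence $\alpha(N(C'))\le0.995b+2a+6s+1=b$.
\end{proof}

\section{Claw forests (the approximation scheme)}\label{sec:algorithm}

Once we know which ports are occupied, the rest of a decomposed graph falls into components that behave independently. There are exponentially many ways to occupy the ports, but the sum over all of them is a sum over matchings. It is important that this holds identically in the values attached to the components, because we shall know only estimates of those values.

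Call a function $\zeta$ from vertex sets to positive rationals \emph{multiplicative} if $\zeta(R)$ is the product of $\zeta(K)$ over the components $K$ of $R$. The function $Z$ is an example. The values on nonempty connected sets may be chosen freely.

\begin{lemma}\label{lem:gate}
Fix $s$. Given a marked decomposition of $G[U]$ with ports $P$, and a multiplicative function $\zeta$ that can be evaluated in polynomial time, there is an FPRAS for
\begin{equation}\label{eq:gate}
\sum_{J\subseteq P\ \mathrm{independent}}\wt(J)\,\zeta\big(U\setminus(P\cup N(J))\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $J\subseteq P$ be independent, and let $x$ be a host vertex. There is at most one edge $e$ such that $J$ meets $\eta(e,x)$. If there is one, call it the \emph{owner} of $x$. Otherwise the owner of $x$ is $d(x)$. Let $\sigma_e$ be the set of vertices owned by $e$, and let $J_e=J\cap\eta(e)$. The sets $\sigma_e$ partition $V(\Gamma)$, with some parts possibly empty.

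Say that a pair $(\sigma,J')$ is \emph{admissible} for an edge $e$ if $\sigma\subseteq e$, the set $J'\subseteq P\cap\eta(e)$ is independent, and the following hold for each end $x$ of $e$:
\begin{itemize}
\item if $J'$ meets $\eta(e,x)$, then $x\in\sigma$;
\item if $x\in\sigma$ and $e\ne d(x)$, then $J'$ meets $\eta(e,x)$.
\end{itemize}
Each pair $(\sigma_e,J_e)$ is admissible. Conversely, choose an admissible pair $(\sigma_e,J_e)$ for each $e$, so that the sets $\sigma_e$ partition $V(\Gamma)$. The first condition shows that $J=\bigcup_eJ_e$ is independent, and the two together show that $\sigma_e$ is the set owned by $e$. So the sets $J$ in \eqref{eq:gate} correspond bijectively to such choices.

For $\sigma\subseteq e$, define the \emph{region} $R(e,\sigma)$ as follows. Start with $\eta(e)$. Remove $\eta(e,x)$ for each end $x\notin\sigma$, and add $\eta(x)$ for each $x\in\sigma$. If $\sigma=e$, add also the atoms of all triangles containing $e$.

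Fix $J$. At most one edge of a triangle owns both its ends, and we call the triangle \emph{free} if none does. The regions $R(e,\sigma_e)$ and the atoms of the free triangles are pairwise disjoint. They are also pairwise anticomplete, because a vertex of $\eta(e,x)$ belongs to a region only if $e$ owns $x$. That rules out edges of type~(i), and places both ends of an edge of type (ii) or (iii) in the same region. Note that $J_e\subseteq R(e,\sigma_e)$.

Any other vertex of $U$ lies in an interface $\eta(e,x)$ with $x\notin\sigma_e$. If $e\ne d(x)$, this interface consists of ports. If $e=d(x)$, then $J$ meets another interface at $x$, so $\eta(e,x)\subseteq N(J)$. In both cases the vertex lies in $P\cup N(J)$. It follows that
\begin{equation}\label{eq:factor}
\zeta\big(U\setminus(P\cup N(J))\big)=\prod_e\zeta\big(R(e,\sigma_e)\setminus(P\cup N(J_e))\big)\prod_{xyz\text{ free}}\zeta(\eta(xyz)).
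\end{equation}

For $\sigma\subseteq e$, put
\[
w(e,\sigma)=\frac1{\kappa(e,\sigma)}\sum_{J':\,(\sigma,J')\text{ admissible}}\wt(J')\,\zeta\big(R(e,\sigma)\setminus(P\cup N(J'))\big).
\]
Here $\kappa(e,e)$ is the product of $\zeta(\eta(xyz))$ over the triangles containing $e$, and $\kappa(e,\sigma)=1$ for $\sigma\ne e$. An admissible $J'$ has fewer than $2s$ vertices, so these numbers can be computed exactly in polynomial time. By \eqref{eq:factor}, the sum \eqref{eq:gate} equals
\[
\prod_{xyz}\zeta(\eta(xyz))\ \sum_{(\sigma_e)}\ \prod_ew(e,\sigma_e),
\]
where the first product is over all triangles, and the sum is over all choices of $\sigma_e\subseteq e$ that partition $V(\Gamma)$.

The pair $(\emptyset,\emptyset)$ is admissible, so $w(e,\emptyset)>0$. For each edge $e=xy$ of $\Gamma$, add a new vertex $p_e$ adjacent to $x$ and $y$. Give the edges $xy$, $xp_e$ and $yp_e$ the weights
\[
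\frac{w(e,\{x,y\})}{w(e,\emptyset)},\qquad\frac{w(e,\{x\})}{w(e,\emptyset)}\qquad\text{and}\qquad\frac{w(e,\{y\})}{w(e,\emptyset)}.
\]
A matching contains at most one of these three edges. So the choices $(\sigma_e)$ correspond to the matchings that cover $V(\Gamma)$, and the sum over $(\sigma_e)$ is $\prod_ew(e,\emptyset)$ times the total weight of those matchings. Apply Corollary~\ref{cor:pm}.
\end{proof}

\begin{theorem}\label{thm:oneclaw}
For all $s$ and $t$, there is an FPRAS for the hard-core partition function of $\{K_{s,s},S_{t,t,t}\}$-free graphs.
\end{theorem}

\begin{proof}
We first build a rooted forest whose \emph{nodes} are vertex sets $C$ with $\alpha(N(C))\le b$. The roots are the components of $G$. For each node $C$, Lemma~\ref{lem:step} provides a set $X_C$ and a marked decomposition with ports $P_C$. The children of $C$ are the components of $C\setminus(X_C\cup P_C)$. The sets $X_C$ are nonempty and pairwise disjoint, so there are at most $n$ nodes.

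A \emph{piece} of the node $C$ is a component of $C\setminus N(J_0)$, for some independent set $J_0\subseteq N(C)$. As $|J_0|\le b$, all pieces can be listed in polynomial time. We shall estimate $Z(K)$ for every piece $K$ of every node, working upwards from the leaves. Each root is a piece of itself, so this yields an estimate of $Z(V)$.

Let $K$ be a piece of $C$, arising from $J_0$. For an independent set $J_1\subseteq X_C\cap K$, write $U(J_1)=K\setminus(X_C\cup N(J_1))$. Classifying the independent subsets of $K$ by their intersections with $X_C$ and $P_C$ gives
\begin{equation}\label{eq:recursion}
Z(K)=\sum_{J_1}\wt(J_1)\sum_{J_2}\wt(J_2)\,Z\big(U(J_1)\setminus(P_C\cup N(J_2))\big),
\end{equation}
where $J_2$ ranges over the independent subsets of $P_C\cap U(J_1)$.

We claim that each component $K'$ of $U(J_1)\setminus(P_C\cup N(J_2))$ is a piece of a child of $C$. The set $J=J_0\cup J_1\cup J_2$ is independent. The set $K'$ is connected and avoids $X_C\cup P_C$, so it lies in a child $C'$, and indeed in
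\[
C'\setminus N(J)=C'\setminus N(J\cap N(C')).
\]
Suppose that $y\in C'\setminus N(J)$ has a neighbour in $K'$. Then $y$ lies in $C\setminus N(J_0)$ and has a neighbour in $K$, so $y\in K$. It also avoids $X_C$, $P_C$, $N(J_1)$ and $N(J_2)$, so $y\in K'$. Thus $K'$ is a component of $C'\setminus N(J\cap N(C'))$, which proves the claim.

Define a multiplicative function $\zeta$ as follows. On a piece of a child of $C$, its value is the estimate already stored for that piece. On any other connected set its value is~1. Replace $Z$ by $\zeta$ on the right of \eqref{eq:recursion}. By the claim, the resulting expression depends only on the stored estimates. There are polynomially many sets $J_1$, and for each of them the inner sum has the form \eqref{eq:gate}, for the decomposition restricted to $U(J_1)$. So Lemma~\ref{lem:gate} estimates the expression with error at most $\delta/2$, where $\delta=\eps/n^2$. Round the result, with a further error of at most $\delta/2$, and store it as the estimate for $K$ at the node $C$.

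The true value lies between $1$ and $\prod_v(1+\lambda_v)$. We may therefore keep all stored estimates to a fixed polynomial number of bits. The algorithm makes polynomially many calls to Lemma~\ref{lem:gate}, so we can arrange that they all succeed with probability at least $\frac34$. Assume that they do.

Let $h(C)$ be the number of nodes on a longest path from $C$ down to a leaf. We show by induction that the estimate for a piece $K$ of $C$ has error at most $\delta|K|h(C)$. Each term on the right of \eqref{eq:recursion} is a positive multiple of a product of values $Z(K')$, where the sets $K'$ are disjoint subsets of $K$. So replacing $Z$ by $\zeta$ introduces an error of at most $\delta|K|(h(C)-1)$ in each term, and hence in the sum. Estimating and rounding add at most $\delta\le\delta|K|$. This completes the induction. The product of the estimates at the roots has error at most $\delta n^2=\eps$.
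\end{proof}

One more application of Lemma~\ref{lem:hit} gives the main result.

\begin{theorem}\label{thm:main}
For every claw forest $H$ and every $s$, there is an FPRAS for the hard-core partition function of $\{H,K_{s,s}\}$-free graphs, with arbitrary vertex fugacities given in binary.
\end{theorem}

\begin{proof}
Let $t=|V(H)|$. Then $H$ is an induced subgraph of the disjoint union of $t$ copies of $S_{t,t,t}$. So an $H$-free graph $G$ does not contain $t$ pairwise anticomplete induced copies of $S_{t,t,t}$. Lemma~\ref{lem:hit} finds a set $X$ of bounded independence number that meets every such copy. Now
\[
Z(V)=\sum_{J\subseteq X\text{ independent}}\wt(J)\,Z\big(V\setminus(X\cup N(J))\big).
\]
There are polynomially many terms, and Theorem~\ref{thm:oneclaw} applies to each.
\end{proof}

\begin{corollary}\label{cor:ground}
For every claw forest $H$ and every $s$, there is an FPRAS for the number of maximum independent sets of an $\{H,K_{s,s}\}$-free graph. One can also sample from the hard-core distribution on such a graph, to within total variation distance $\eps$, in time polynomial in $1/\eps$ and the length of the input.
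\end{corollary}

\begin{proof}
Suppose that there are $M$ maximum independent sets, each of size $k$. Assume $\eps<1$, and give every vertex the fugacity $\lambda=\lceil2^{n+3}/\eps\rceil$. Then
\[
M\le Z(V)/\lambda^k\le\min\{2^n,\,M+\eps/8\}.
\]
An estimate $\hat Z$ with error at most $\eps/2$ satisfies $\lambda^k\le2\hat Z<\lambda^{k+1}$. So it determines $k$, and $\hat Z/\lambda^k$ estimates $M$ with error at most $\eps$.

For sampling, decide the vertices one at a time, as in~\cite{JVV}. Each conditional probability is a ratio of the form $Z(U\setminus\{v\})/Z(U)$, which Theorem~\ref{thm:main} allows us to estimate.
\end{proof}

\section{Fork-free graphs and other classes with large bicliques}\label{sec:fork}

Because the fugacities in Theorem~\ref{thm:main} are unrestricted, it combines well with modular decomposition. The argument follows~\cite{DJMV}. A \emph{module} is a vertex set $M$ such that every vertex outside $M$ is complete or anticomplete to $M$. A graph on at least four vertices is \emph{prime} if its only nonempty modules are the singletons and the whole vertex set. A class of graphs is \emph{hereditary} if it is closed under taking induced subgraphs. For such a class $\calG$, let $\calG^*$ be the class of graphs all of whose prime induced subgraphs belong to $\calG$.

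\begin{lemma}\label{lem:modules}
If there is an FPRAS for the hard-core partition function on a hereditary class $\calG$, with arbitrary fugacities, then there is one on $\calG^*$.
\end{lemma}

\begin{proof}
Order the vertices, and put $Z^+(U)=Z(U)-1$. Classifying nonempty independent sets by their first vertex gives
\begin{equation}\label{eq:first}
Z^+(U)=\sum_{v\in U}\lambda_v\,Z\big(\{u\in U:u>v\}\setminus N(v)\big).
\end{equation}
So there is an FPRAS for $Z^+$ on $\calG$.

The vertex set of any graph with at least two vertices can be partitioned, in polynomial time, into two or more modules $M_i$ such that the quotient graph is complete, edgeless or prime~\cite{McConnellSpinrad}. The quotient is isomorphic to an induced subgraph. The value of $Z^+$ for the graph equals its value for the quotient, when the vertex representing $M_i$ has fugacity $Z^+(M_i)$.

Estimate these fugacities recursively. Then evaluate $Z^+$ on the quotient, directly if it is complete or edgeless, and by the FPRAS if it is prime. Round the result as before. Since $Z^+$ is multilinear in the fugacities, with nonnegative coefficients, the errors add. There are fewer than $n$ quotients in all, so an error of $\eps/n$ at each suffices.
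\end{proof}

\begin{corollary}\label{cor:prime}
For every claw forest $H$ and every $s$, there is an FPRAS for the hard-core partition function of graphs whose prime induced subgraphs are $\{H,K_{s,s}\}$-free.
\end{corollary}

This class contains all bicliques. Exponential fugacities arise in the proof even when the input is unweighted, since an independent module of size $k$ acts as a single vertex of fugacity $2^k-1$.

\begin{corollary}
There is an FPRAS for the hard-core partition function of fork-free graphs, with arbitrary vertex fugacities given in binary.
\end{corollary}

\begin{proof}
Let $\calG_1$ be the class of graphs whose prime induced subgraphs are claw-free. Claw-free graphs are $K_{3,3}$-free, so Corollary~\ref{cor:prime} gives an FPRAS on $\calG_1$. Let $\calG_2$ be the hereditary class of graphs $G$ such that $G-N[v]\in\calG_1$ for every vertex $v$. By \eqref{eq:first}, there is an FPRAS on $\calG_2$.

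Lozin and Milani\v{c}~\cite{LozinMilanic} proved that if $G$ is prime and fork-free, and $v$ is any vertex, then every prime induced subgraph of $G-N[v]$ is claw-free. In other words, prime fork-free graphs belong to $\calG_2$. So all fork-free graphs belong to $\calG_2^*$, and Lemma~\ref{lem:modules} applies.
\end{proof}

\section{Hardness of approximation\\when $\calH$ contains no claw forest}\label{sec:hard}

The negative half of the dichotomy uses subdivided cubic graphs, as do Alekseev's hardness proof for optimisation~\cite{Alekseev} and the slow mixing result in~\cite{Jerrum}.

\begin{theorem}\label{thm:hard}
Let $\calH$ be a finite set of graphs containing no claw forest. Unless $\mathrm{NP}=\mathrm{RP}$, there is a fugacity $\lambda$ at which the hard-core partition function has no FPRAS on $\calH$-free graphs of maximum degree~$3$.
\end{theorem}

\begin{proof}
Maximum independent set is APX-hard on cubic graphs~\cite{AlimontiKann}, and a cubic graph $G$ on $n$ vertices has $\alpha(G)\ge n/4$. So for some $\beta>0$ it is NP-hard to estimate $\alpha(G)$ to within $\beta n$.

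Let $\ell$ exceed the order of every graph in $\calH$, and obtain $G'$ from $G$ by inserting $2\ell$ new vertices into each edge. Each graph in $\calH$ has a cycle, a vertex of degree at least 4, or two vertices of degree 3 in the same component. No subgraph of $G'$ on fewer than $\ell$ vertices has any of these, so $G'$ is $\calH$-free.

The graph $G'$ has $n'=(3\ell+1)n$ vertices. Inserting two vertices into an edge raises the independence number by exactly one, so $\alpha(G')=\alpha(G)+\frac32\ell n$. At a uniform fugacity $\lambda>1$, the partition function of $G'$ lies between $\lambda^{\alpha(G')}$ and $2^{n'}\lambda^{\alpha(G')}$. An estimate within a factor of 2 therefore determines $\alpha(G)$ to within $(n'+1)/\log_2\lambda$. For a large enough constant $\lambda$ this is less than $\beta n$. An FPRAS would thus give $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$.
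\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:composite}]
Since $K_{s,s}$ is not $\calH$-free, every $\calH$-free graph is $K_{s,s}$-free. If $\calH$ contains a claw forest, apply Theorem~\ref{thm:main}. If it does not, apply Theorem~\ref{thm:hard}.
\end{proof}

\end{document}
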